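\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\makeatletter
\@addtoreset{equation}{section}
\makeatother

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\rm 1\kern-.30em I}}

\title{Absolutely summing composition operators\\ on Hardy-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We characterize the $r$-summing composition operators on $H^\Psi$ for every $r\geq 1$ when $\Psi$ satisfies the $\Delta^2$ condition, and for every $r>1$ when $\Psi$ satisfies only $\Delta^0$. For $r>1$, the series which decides the question on $H^p$ has to be replaced by an integral of truncated maximal functions. For $r=1$, the criterion is dual to the norm of Rademacher sums in $L^\Psi$. It is explicit for $\Psi(x)=\exp(x^\alpha)$, and changes its form at $\alpha=2$.}
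\medskip

\noindent{\bf Mathematics Subject Classification.} Primary: 47 B 33 -- 47 B 10; Secondary: 30 H 10 -- 46 E 30\par
\smallskip
\noindent{\bf Key-words.} \emph{absolutely summing operator -- Carleson measure -- composition operator -- Hardy-Orlicz space -- Rademacher series}

\section{Introduction.}

An analytic self-map $\phi$ of the unit disk $\D$ induces a bounded operator $C_\phi\colon f\mapsto f\circ\phi$ on every Hardy-Orlicz space $H^\Psi$. P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza \cite{LLQR} studied how the properties of $C_\phi$ change as $\Psi$ grows and $H^\Psi$ moves from $H^p$ towards $H^\infty$; see also the survey \cite{Li}, and \cite{Cha} for the ball. They characterized compactness and order boundedness. When $\Psi\in\Delta^2$, for instance when $\Psi(x)=\e^{x^2}-1$, they showed that compactness, weak compactness and order boundedness into the Morse-Transue space are equivalent, and depend only on the distribution of $|\phi^\ast|$ (\cite{LLQR}, Theorem~3.24).

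The summing property was left without a characterization. On $H^\infty$, a compact composition operator is $1$-summing. On $H^p$, an order bounded one is $p$-summing (J. H. Shapiro and P. D. Taylor \cite{ST}). In between, both implications break down: for $\Psi\in\Delta^2$, some compact and order bounded $C_\phi$ is $r$-summing for no $r$ (\cite{LLQR}, Theorem~3.27). The purpose of this paper is to determine exactly which symbols give $r$-summing operators.
\medskip

Let $m$ be the Haar measure of the circle $\T$, and $\mu=\mu_\phi$ its image under the boundary function $\phi^\ast$. To each dyadic arc $I$, of measure $|I|=2^{-n}$, $n\geq0$, and of midpoint $\xi_I$, we attach a cell, a point and a number:
\begin{gather*}
Q_I=\{\rho\xi\,;\ \xi\in I,\ |I|/2<1-\rho\leq |I|\},\qquad z_I=(1-\tfrac34|I|)\,\xi_I,\\
v_I=\|\ind_{Q_I}\|_{L^\Psi(\mu)}=\frac1{\Psi^{-1}\big(1/\mu(Q_I)\big)}\cdot
\end{gather*}
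The summing problem on $H^p$, $1<p<\infty$, was solved by P. Lef\`evre and L. Rodr\'iguez-Piazza; for Bergman spaces, see \cite{HJLL}. The part of their answer which concerns large $p$ is the following analogue of D. Luecking's criterion \cite{Lue} for Schatten classes. As usual, $1/p+1/p'=1$.

\begin{theorem}[\cite{LR}]\label{LR}
Let $2<p<\infty$ and $p'<r\leq p$. Then $C_\phi$ is $r$-summing on $H^p$ if and only if $|\phi^\ast|<1$ a.e. and $\sum_I\big(\mu(Q_I)/|I|\big)^{r/p}<\infty$.
\end{theorem}

This suggests, for a general $\Psi$, the condition
\begin{equation}\label{naive}
\sum_I\bigg(\frac{\Psi^{-1}(1/|I|)}{\Psi^{-1}\big(1/\mu(Q_I)\big)}\bigg)^r<\infty .
\end{equation}
It is sufficient, but it is not necessary when $\Psi$ grows fast. The reason is that the norm of the evaluation at $z$ then varies so slowly with $|z|$ that the values of $f$ on one circle control many generations of cells at once. The correct statement is the following; the growth conditions are recalled in Section~2.

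\begin{theorem}\label{main r}
Let $\Psi\in\Delta^0$ and $1<r<\infty$. Then $C_\phi\colon H^\Psi\to H^\Psi$ is $r$-summing if and only if $|\phi^\ast|<1$ a.e. and
\begin{equation}\label{Sr}
S_r(\mu):=\int_0^\infty\bigg(\int_\T\ \sup_{I\ni\zeta,\ |I|\leq1/\Psi(t)}\frac{v_I^{\,r}}{|I|}\ dm(\zeta)\bigg)\,t^{r-1}\,dt<\infty .
\end{equation}
In that case, $\pi_r(C_\phi)^r\approx S_r(\mu)$.
\end{theorem}

For $r=1$, cancellations come into play, and the answer is of another kind. Let $(\eps_I)$ be independent random signs on a probability space $\Omega$, and set
\begin{displaymath}
K_I(\zeta)=\frac{|I|^2}{|1-\bar z_I\zeta|^3},\qquad\zeta\in\T .
\end{displaymath}

\begin{theorem}\label{main 1}
Let $\Psi\in\Delta^2$. Then $C_\phi\colon H^\Psi\to H^\Psi$ is $1$-summing if and only if $|\phi^\ast|<1$ a.e. and
\begin{equation}\label{R}
R(\mu):=\sup\ \int_\T\sum_Iv_IK_I\,|c_I|\,dm<\infty,
\end{equation}
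where the supremum runs over all finite families $(c_I)$ of measurable functions on $\T$ such that $\big\|\sum_I\eps_Ic_I\big\|_{L^\Psi(\T\times\Omega)}\leq1$.
\end{theorem}

No analytic function appears in \eqref{R}, and the supremum can be evaluated pointwise. Let $a_1(\zeta)\geq a_2(\zeta)\geq\cdots$ be the non-increasing rearrangement of the numbers $v_IK_I(\zeta)$, and $S=\big(\sum_na_n^2\big)^{1/2}$.

\begin{corollary}\label{alpha}
Let $\Psi(x)=\exp(x^\alpha)$ for $x$ large, with $\alpha>0$. Then $C_\phi$ is $1$-summing on $H^\Psi$ if and only if $|\phi^\ast|<1$ a.e., $a_1\log^{1/\alpha}(\e+a_1)\in L^1(\T)$, and moreover:
\begin{align*}
S\,\log^{\frac1\alpha-\frac12}(\e+S)&\in L^1(\T)\qquad\text{if }\alpha\leq2\,;\\
\sum_{n\geq1}n^{\frac1\alpha-1}a_n&\in L^1(\T)\qquad\text{if }\alpha>2\,.
\end{align*}
\end{corollary}

The change at $\alpha=2$ reflects the behaviour of Rademacher series in exponential Orlicz spaces, found by V. Rodin and E. Semyonov \cite{RS} and by G. Pisier \cite{Pi}.
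\medskip

Section~2 fixes the notation. Section~3 contains the main tool, Proposition~\ref{transfer}. It turns an arbitrary family of functions on $\T$ into an analytic family, and keeps simultaneous control of its $\ell^1$ size and of the sub-Gaussian size of all its signed sums. The device of dividing by an outer function comes from the work of P. Jones \cite{Jo}, J. Bourgain \cite{Bo} and S. Kislyakov \cite{Ki} on $H^\infty$. The sub-Gaussian estimate is of Chang-Wilson-Wolff type \cite{CWW}, and we prove it by the probabilistic method of R. Ba\~nuelos (see \cite{BM}).

Theorem~\ref{main r} is proved in Section~4, in a form which also contains the case $r<p$ of Theorem~\ref{LR}. Theorem~\ref{main 1} and Corollary~\ref{alpha} are proved in Section~5. Section~6 gives examples. They show that \eqref{naive} is not necessary, and that the summing property, unlike compactness, is not determined by the distribution of $|\phi^\ast|$ when $\Psi\in\Delta^2$.

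Together, the two theorems settle the problem for $\Psi\in\Delta^2$. We do not settle the case $r=1$ for $\Psi\in\Delta^0\setminus\Delta^2$, nor the nuclearity of $C_\phi\colon H^\Psi\to H^\Psi$.

\section{Notation}

An Orlicz function is an increasing convex function $\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$ and $\Psi(x)/x\to\infty$. We write $\|\cdot\|_\Psi$ for the Luxemburg norm, $H^\Psi=H^1\cap L^\Psi(\T)$, and $\Psi_2(x)=\e^{x^2}-1$. Unless otherwise stated, the constants implied by $\lesssim$ and $\approx$ depend only on $\Psi$ and $r$. By convexity,
\begin{equation}\label{modular}
|f|\lesssim\Psi^{-1}(u)\ \text{ and }\ \|u\|_1\lesssim1\quad\Longrightarrow\quad\|f\|_\Psi\lesssim1 .
\end{equation}
We shall also use (\cite{LLQR}, Lemma~3.11):
\begin{equation}\label{eval}
|f(z)|\leq4\,\Psi^{-1}\Big(\frac1{1-|z|}\Big)\|f\|_\Psi,\qquad f\in H^\Psi,\ z\in\D .
\end{equation}

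\subsection{Growth conditions}

\begin{itemize}
\item The \emph{lower index} $i(\Psi)$ is the supremum of the $q$ for which there is $c>0$ with
\begin{equation}\label{index}
\Psi(y)\geq c\,(y/x)^q\,\Psi(x)\qquad\text{for }y\geq x\geq\Psi^{-1}(1).
\end{equation}
\item $\Psi\in\Delta^0$ means that $\Psi(\beta x)/\Psi(x)\to\infty$ for some $\beta>1$. By iteration, this gives $i(\Psi)=\infty$.
\item $\Psi\in\Delta^2$ means that $\Psi(x)^2\leq\Psi(\beta x)$ for some $\beta>1$ and all large $x$. This implies $\Delta^0$. Setting $\Lambda(x)=\Psi^{-1}(\e^x)$, one then has, after increasing $\beta$:
\begin{equation}\label{doubling}
\Lambda(2x)\leq\beta\Lambda(x),\qquad x\geq1 .
\end{equation}
\end{itemize}

\subsection{Some specific functions}

The cells $Q_I$ form a partition of $\D$. Let $Q_I^\ast$ be the set of points at distance at most $|I|/4$ from $Q_I$. For $|z|\leq1$, we set:
\begin{displaymath}
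p_I(z)=\frac{|I|}{|1-\bar z_Iz|},\qquad\psi_I(z)=\Big(\frac{|I|}{1-\bar z_Iz}\Big)^3,
\end{displaymath}
so that $K_I=p_I^3/|I|$ on $\T$. One has $|I|/2\leq p_I\leq4/3$, and $p_I\approx1$ on $I\cup Q_I^\ast$. For $z\in Q_I^\ast$, the Poisson kernel satisfies $P_z\approx p_I^2/|I|$; in particular $\int p_I^2\,dm\approx|I|$. Applying the Poisson inequality to $f\psi_I^{1/3}$, we get:
\begin{equation}\label{repro}
|f(z)|\lesssim\int_\T|f|\,K_I\,dm,\qquad f\in H^1,\ z\in Q_I^\ast .
\end{equation}
Let $M$ be the Hardy-Littlewood maximal operator on $\T$. For $h\geq0$ and $\zeta\in\T$:
\begin{equation}\label{max}
p_I(\zeta)\lesssim M\ind_I(\zeta),\qquad\frac1{|I|}\int_\T h\,p_I^2\,dm\lesssim\frac{Mh(\zeta)}{p_I(\zeta)}\cdot
\end{equation}
For the second inequality, consider an arc centred at $\zeta$, of length a large multiple of $|1-\bar z_I\zeta|$. On this arc, use $p_I\lesssim1$; outside, use $p_I(\eta)\lesssim|I|/|\eta-\zeta|$.

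Finally, for $t>-1$ and $c>0$ (\cite{Ru}, Proposition~1.4.10), with $dA$ the area measure:
\begin{equation}\label{FR}
\int_\D\frac{(1-|z|)^t}{|1-\bar wz|^{2+t+c}}\,dA(z)\lesssim(1-|w|)^{-c}.
\end{equation}

\subsection{Summing operators}

The $r$-summing norm $\pi_r(T)$ of an operator $T$ is the least $C$ such that, for all finite families $(f_j)$:
\begin{displaymath}
\Big(\sum_j\|Tf_j\|^r\Big)^{1/r}\leq C\sup_{\|\xi\|\leq1}\Big(\sum_j|\xi(f_j)|^r\Big)^{1/r}=C\sup_{\|\lambda\|_{r'}\leq1}\Big\|\sum_j\lambda_jf_j\Big\| .
\end{displaymath}
Such an operator maps weakly null sequences to norm null sequences (\cite{DJT}, Chapter~2). The sequence $(z^n)$ is weakly null in $H^\Psi$, by the Riemann-Lebesgue Lemma. Hence, if $C_\phi$ is $r$-summing, then $\|\phi^n\|_\Psi\to0$, and $|\phi^\ast|<1$ a.e.

When $|\phi^\ast|<1$ a.e., one has $\|C_\phi f\|_\Psi=\|f\|_{L^\Psi(\mu_\phi)}$. It therefore suffices to study the embedding
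\begin{displaymath}
J_\mu\colon H^\Psi\to L^\Psi(\mu),
\end{displaymath}
and from now on $\mu$ is any probability measure on $\D$. Note that:
\begin{equation}\label{cell}
\|f\|_{L^\Psi(\mu)}\geq v_I\inf_{Q_I}|f| .
\end{equation}

\section{Analytic families of prescribed size}

In this section, the arcs $I$ run over a finite set. We denote by ${\mathscr A}_q$ the Muckenhoupt classes, and recall that $M$ is bounded on $L^4(w)$ when $w\in{\mathscr A}_4$, with a norm controlled by the ${\mathscr A}_4$ constant of $w$ (\cite{Mu}).

\begin{proposition}\label{transfer}
Let $b_I\geq0$ be numbers, and let $c_I\geq0$ be measurable functions on $\T$ such that
\begin{displaymath}
\sum_Ic_I\leq A,\qquad\Big(\sum_Ic_I^2\Big)^{1/2}\leq B,
\end{displaymath}
where $0<A\leq\infty$ and $0<B<\infty$. Let $\sigma\colon\T\to(0,1]$, with $\sigma^4\in{\mathscr A}_4$. Then there are functions $f_I\in H^\infty$, each of them either zero-free or identically zero, such that:
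\begin{itemize}
\item[$1)$] $\sum_I|f_I|\lesssim A\,\sigma$ a.e. on $\T$;
\item[$2)$] $\big\|\sigma^{-1}\sum_I\theta_If_I\big\|_{\Psi_2}\lesssim B$ whenever $|\theta_I|\leq1$;
\item[$3)$] $\displaystyle\sum_Ib_I\inf_{Q_I}|f_I|\gtrsim\int_\T\sigma\sum_Ib_IK_Ic_I\,dm$.
\end{itemize}
The constants depend only on the ${\mathscr A}_4$ constant of $\sigma^4$.
\end{proposition}

Observe that $2)$ holds for \emph{every} choice of signs, and not only on average. It rests on the following lemma.

\begin{lemma}\label{gauss}
Let $F=\sum_I\gamma_I\psi_I$ and $G=\big(\sum_I|\gamma_I|^2p_I^2\big)^{1/2}$. There are absolute constants $c,C>0$ such that, for $s,t>0$:
\begin{displaymath}
m\big(|F|>t,\ G\leq s\big)\leq C\,\e^{-ct^2/s^2}.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Let $(Z_t)$ be a planar Brownian motion starting at $0$, stopped at its exit time $\tau$ from $\D$. For complex $\lambda$, the process
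\begin{displaymath}
\exp\Big({\rm Re}\,\big[\lambda\big(F(Z_t)-F(0)\big)\big]-\frac{|\lambda|^2}2\int_0^t|F'(Z_s)|^2\,ds\Big)
\end{displaymath}
is a positive local martingale, so its expectation at time $\tau$ is at most $1$. Conditioning on $Z_\tau$ and using Jensen's inequality, we get:
\begin{equation}\label{expo}
\int_\T\exp\Big({\rm Re}\,\big[\lambda\big(F-F(0)\big)\big]-\frac{|\lambda|^2}2\,g^2\Big)\,dm\leq1,
\end{equation}
where
\begin{displaymath}
g(\zeta)^2=\E\Big[\int_0^\tau|F'(Z_s)|^2ds\ \Big|\ Z_\tau=\zeta\Big]=\frac1\pi\int_\D|F'(z)|^2\log\frac1{|z|}\,P_z(\zeta)\,dA(z).
\end{displaymath}

We claim that $g+|F(0)|\lesssim G$. Write $D_I=|1-\bar z_Iz|$. We have $|\psi_I'(z)|\lesssim|I|^3D_I^{-4}$, and \eqref{FR} gives $\sum_I|I|^2D_I^{-5/2}\lesssim(1-|z|)^{-1/2}$. By the Cauchy-Schwarz inequality:
\begin{equation}\label{CS}
|F'(z)|^2\lesssim(1-|z|)^{-1/2}\sum_I|\gamma_I|^2|I|^4D_I^{-11/2}.
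\end{equation}
Since $|I|\leq2p_I$, the disk $|z|<1/2$ contributes $O(G^2)$ to $g^2$. Likewise, $|F(0)|\leq\sum_I|\gamma_I|\,|I|^3\lesssim G$.

For $|z|\geq1/2$, use $|1-\bar z_I\zeta|\leq D_I+|z-\zeta|$ and $1-|z|\leq\min(D_I,|z-\zeta|)$ to obtain:
\begin{displaymath}
\log\frac1{|z|}\,P_z(\zeta)\lesssim\frac{(1-|z|)^2}{|z-\zeta|^2}\leq\frac{4D_I^2}{|1-\bar z_I\zeta|^2}\cdot
\end{displaymath}
By \eqref{CS} and \eqref{FR}, the corresponding part of $g(\zeta)^2$ is at most a constant times
\begin{displaymath}
\sum_I\frac{|\gamma_I|^2|I|^4}{|1-\bar z_I\zeta|^2}\int_\D\frac{(1-|z|)^{-1/2}}{D_I^{7/2}}\,dA(z)\lesssim\sum_I|\gamma_I|^2p_I(\zeta)^2 .
\end{displaymath}
This proves the claim.

We may assume that $t/s$ is large. Then $|F-F(0)|>t/2$ and $g\lesssim s$ on the set to be estimated. It remains to apply Markov's inequality in \eqref{expo} with $\lambda=i^k\delta t/s^2$, $k=0,1,2,3$, for a small absolute constant $\delta$.\hfill$\square$
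\medskip

\noindent{\bf Proof of Proposition \ref{transfer}.} Set $d=\sum_Ib_IK_Ic_I$ and $D=\int\sigma d\,dm$. We may assume that $D>0$. Let $Y=(\sigma d/D)^{1/4}$, so that $\|Y\|_4=1$, and define:
\begin{displaymath}
\gamma_I=\frac1{|I|}\int_\T c_IYp_I^2\,dm,\qquad G_1=\sum_I\gamma_Ip_I^2,\qquad G_2=\Big(\sum_I\gamma_I^2p_I^2\Big)^{1/2}.
\end{displaymath}
For $h\geq0$, \eqref{max} gives:
\begin{align*}
\int_\T G_1h\,dm&=\sum_I\int_\T c_IYp_I^2\,\Big(\frac1{|I|}\int_\T hp_I^2\,dm\Big)\,dm\\
&\lesssim\int_\T Y\Big(\sum_Ic_I\Big)Mh\,dm\lesssim A\,\|h\|_{4/3}.
\end{align*}
Hence $\|G_1\|_4\lesssim A$. Since $\gamma_I^2\lesssim|I|^{-1}\int c_I^2Y^2p_I^2\,dm$, the same computation gives $\int G_2^2h\,dm\lesssim B^2\|h\|_2$, that is, $\|G_2\|_4\lesssim B$. Therefore
\begin{displaymath}
W=1+\frac{G_1}A+\frac{G_2}B\qquad\text{satisfies}\qquad\|W\|_4\lesssim1 .
\end{displaymath}
Let $\omega$ be the outer function of modulus $\sigma/W$, and set
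\begin{displaymath}
f_I=\gamma_I\,\psi_I\,\omega .
\end{displaymath}

1) On $\T$, one has $\sum_I|f_I|\lesssim\sigma G_1/W\leq A\sigma$.

2) Let $F=\sum_I\theta_I\gamma_I\psi_I$; we must estimate $|F|/W$. On the set where $2^j\leq W<2^{j+1}$, one has $G_2\leq2^{j+1}B$. By Lemma~\ref{gauss} and Markov's inequality:
\begin{displaymath}
m\big(|F|>tBW,\ 2^j\leq W<2^{j+1}\big)\lesssim\min\big(\e^{-ct^2/4},2^{-4j}\big)\leq\e^{-ct^2/8}\,2^{-2j}.
\end{displaymath}
Summing over $j\geq0$, we get $\|F/W\|_{\Psi_2}\lesssim B$.

3) Let $H=\sigma\,M(W/\sigma)$. Since $\sigma^4\in{\mathscr A}_4$, we have $\|H\|_4\lesssim\|W\|_4\lesssim1$. For $z\in Q_I$ and $\zeta\in\T$, Jensen's inequality and \eqref{max} give:
\begin{displaymath}
|\omega(z)|\geq\Big(\int_\T\frac W\sigma\,P_z\,dm\Big)^{-1}\gtrsim\frac{p_I(\zeta)\,\sigma(\zeta)}{H(\zeta)}\cdot
\end{displaymath}
We insert this under the integral which defines $\gamma_I$, and obtain:
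\begin{displaymath}
\sum_Ib_I\inf_{Q_I}|f_I|\gtrsim\int_\T\frac{\sigma d\,Y}H\,dm=D\int_\T\frac{Y^5}H\,dm .
\end{displaymath}
By H\"older's inequality, $1=\int Y^4\leq\big(\int Y^5/H\big)^{4/5}\|H\|_4^{4/5}$. So the last integral is $\gtrsim1$.\hfill$\square$

\section{$\boldsymbol r$-summing operators, $\boldsymbol{r>1}$}

Since $i(\Psi)=\infty$ for $\Psi\in\Delta^0$, Theorem~\ref{main r} is a consequence of:

\begin{theorem}\label{measure r}
Let $1<r<\infty$ and assume that $i(\Psi)>\max(r,r')$. Then $J_\mu$ is $r$-summing if and only if $S_r(\mu)<\infty$, and $\pi_r(J_\mu)^r\approx S_r(\mu)$.
\end{theorem}

We group the arcs according to the norm of the evaluations. For $k\in\Z$, let:
\begin{displaymath}
{\mathscr D}_k=\{I\,;\ 2^k\leq\Psi^{-1}(1/|I|)<2^{k+1}\},\qquad w_k=\max_{I\in{\mathscr D}_k}\frac{v_I^{\,r}}{|I|}\,\ind_I .
\end{displaymath}
Each ${\mathscr D}_k$ is finite, and $w_k=0$ if it is empty. For $2^k\leq t<2^{k+1}$, the supremum in \eqref{Sr} lies between $w_{k+1}$ and $\sum_{j\geq k}w_j$. Hence:
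\begin{equation}\label{blocks}
S_r(\mu)\approx\sum_k2^{kr}\|w_k\|_1 .
\end{equation}

\noindent{\bf Remark.} The right-hand side of \eqref{blocks} is at most the sum in \eqref{naive}. If $\Psi(2x)\lesssim\Psi(x)$ for large $x$, each ${\mathscr D}_k$ contains a bounded number of generations, and the two are equivalent. This is the situation of Theorem~\ref{LR}.
\medskip

\noindent{\bf Proof of Theorem \ref{measure r}.} Fix $q$ with $\max(r,r')<q<i(\Psi)$, so that \eqref{index} holds.
\smallskip

1) \emph{Upper estimate.} We first note that:
\begin{equation}\label{upper q}
\|f\|_{L^\Psi(\mu)}\lesssim\Big(\sum_Ix_I^q\Big)^{1/q},\qquad\text{where }x_I=v_I\sup_{Q_I}|f| .
\end{equation}
Indeed, suppose that $\sum_Ix_I^q\leq1$. If $\mu(Q_I)>0$, then either $\Psi(x_I/v_I)\leq1$, or \eqref{index} gives $\Psi(x_I/v_I)\lesssim x_I^q/\mu(Q_I)$. So $\int\Psi(|f|)\,d\mu\lesssim1$.

Fix $k$ with $w_k\neq0$. Let $O_k$ be the outer function of modulus $\max_{I\in{\mathscr D}_k}v_I^rp_I^2/|I|$. By \eqref{max}, this modulus is $\lesssim(M\sqrt{w_k})^2$; therefore $\|O_k\|_1\lesssim\|w_k\|_1$. As $\log p_I$ is harmonic, we also have:
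\begin{displaymath}
|O_k|\geq\frac{v_I^{\,r}}{|I|}\,p_I^2\gtrsim\frac{v_I^{\,r}}{|I|}\qquad\text{on }\overline{Q_I},\quad I\in{\mathscr D}_k .
\end{displaymath}
Let $\rho_k=1-\frac14\min_{I\in{\mathscr D}_k}|I|$. Given $f$, choose $y_I\in\overline{Q_I}$ where $|f|$ is maximal. Then $1-|y_I|/\rho_k\geq|I|/4$. Since $q/r>1$, the measure $\sum_{I\in{\mathscr D}_k}|I|^{q/r}\delta_{y_I/\rho_k}$ gives mass $\lesssim h^{q/r}$ to every Carleson window of size $h$. By P. Duren's Theorem (\cite{Du}, Theorem~9.4), $H^r$ embeds into the $L^q$ space of such a measure. We apply this to $z\mapsto(fO_k^{1/r})(\rho_kz)$, and get:
\begin{displaymath}
\Big(\sum_{I\in{\mathscr D}_k}x_I^q\Big)^{r/q}\lesssim\int_\T|f(\rho_k\zeta)|^r\,|O_k(\rho_k\zeta)|\,dm(\zeta).
\end{displaymath}
With \eqref{upper q} and $r<q$, this yields:
\begin{displaymath}
\|f\|_{L^\Psi(\mu)}^r\lesssim\sum_k\int_\T|f(\rho_k\zeta)|^r\,|O_k(\rho_k\zeta)|\,dm(\zeta).
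\end{displaymath}
By \eqref{eval}, the evaluation at $\rho_k\zeta$ has norm $\lesssim2^k$ on $H^\Psi$. Summing the last inequality over a finite family $(f_j)$, we obtain $\pi_r(J_\mu)^r\lesssim\sum_k2^{kr}\|O_k\|_1\lesssim S_r(\mu)$.
\smallskip

2) \emph{Lower estimate.} We work with finitely many values of $k$; the constants will not depend on their number. For each $k$, choose disjoint sets $E_I\subseteq I$, $I\in{\mathscr D}_k$, such that $w_k=\sum_Iv_I^r\ind_{E_I}/|I|$. Apply Proposition~\ref{transfer} with $b_I=v_I^r$, $c_I=\ind_{E_I}$, $A=B=1$ and $\sigma=1$. We get functions $g_I$, $I\in{\mathscr D}_k$, with:
\begin{displaymath}
\sum_{I\in{\mathscr D}_k}|g_I|\lesssim1,\qquad\sum_{I\in{\mathscr D}_k}v_I^{\,r}\inf_{Q_I}|g_I|\gtrsim\|w_k\|_1 .
\end{displaymath}
They have analytic $r$-th roots, so we may set $f_I=2^kg_I^{1/r}\psi_I$. By \eqref{cell}:
\begin{equation}\label{large}
\sum_k\sum_{I\in{\mathscr D}_k}\|f_I\|_{L^\Psi(\mu)}^r\gtrsim\sum_k2^{kr}\|w_k\|_1 .
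\end{equation}

Now let $\sum_I|\lambda_I|^{r'}\leq1$, and set $u=1+\sum_I|\lambda_I|^{r'}p_I^2/|I|$; then $\|u\|_1\lesssim1$. Since $|I|\leq1/\Psi(2^k)$ for $I\in{\mathscr D}_k$, H\"older's inequality gives, on $\T$:
\begin{displaymath}
\Big|\sum_{I\in{\mathscr D}_k}\lambda_If_I\Big|\lesssim2^k\Big(\sum_{I\in{\mathscr D}_k}|\lambda_I|^{r'}p_I^2\Big)^{1/r'}\lesssim2^k\min\Big(1,\frac u{\Psi(2^k)}\Big)^{1/r'}.
\end{displaymath}
Put $x=\Psi^{-1}(u)$. By \eqref{index}, and because $q>r'$:
\begin{displaymath}
\Big|\sum_I\lambda_If_I\Big|\lesssim\sum_{2^k\leq x}2^k+\sum_{2^k>x}2^k\Big(\frac x{2^k}\Big)^{q/r'}\lesssim x .
\end{displaymath}
So $\|\sum_I\lambda_If_I\|_\Psi\lesssim1$, by \eqref{modular}. With \eqref{large} and \eqref{blocks}, we get $\pi_r(J_\mu)^r\gtrsim S_r(\mu)$.\hfill$\square$

\section{$\boldsymbol 1$-summing operators}

Throughout this section, $\Psi\in\Delta^2$. Theorem~\ref{main 1} is a consequence of:

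\begin{theorem}\label{measure 1}
$J_\mu$ is $1$-summing if and only if $R(\mu)<\infty$. Moreover, $R(\mu)\lesssim\pi_1(J_\mu)$.
\end{theorem}

\subsection{Preliminary results}

For a finite sequence $c$, let $c_1^\ast\geq c_2^\ast\geq\cdots$ be its moduli in non-increasing order. We say that $c$ is \emph{$N_0$-admissible} if, for every integer $N\geq N_0$:
\begin{equation}\label{adm}
\sum_{n\leq N}c_n^\ast\leq\Lambda(N)\qquad\text{and}\qquad\Big(\sum_{n>N}c_n^{\ast\,2}\Big)^{1/2}\leq\frac{\Lambda(N)}{\sqrt N}\cdot
\end{equation}

\begin{lemma}\label{rademacher}
There is a constant $C_0$ with the following property. If $\|\sum_I\eps_Ic_I\|_{L^\Psi(\T\times\Omega)}\leq1$, there is a function $u\geq\e$ on $\T$, with $\|u\|_1\leq\e+1$, such that $(c_I(\zeta)/C_0)_I$ is $\lceil\log u(\zeta)\rceil$-admissible for almost every $\zeta$.
\end{lemma}

\noindent{\bf Proof.} Let $X=\sum_I\eps_Ic_I(\zeta)$ and $u(\zeta)=\e+\E\,\Psi(|X|)$. If $N\geq\log u(\zeta)$, Markov's inequality gives $\P\big(|X|>\Lambda(2^jN)\big)\leq\e^{(1-2^j)N}$ for $j\geq0$. By \eqref{doubling} and Minkowski's inequality:
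\begin{displaymath}
\|X\|_{L^N(\Omega)}\leq\Lambda(N)\Big(1+\sum_{j\geq0}\beta^{j+1}\e^{1-2^j}\Big)\lesssim\Lambda(N).
\end{displaymath}
We conclude by P. Hitczenko's estimate \cite{Hi}, valid with absolute constants:
\begin{displaymath}
\Big\|\sum_n\eps_nc_n\Big\|_{L^N(\Omega)}\approx\sum_{n\leq N}c_n^\ast+\sqrt N\,\Big(\sum_{n>N}c_n^{\ast\,2}\Big)^{1/2}.
\end{displaymath}
(It extends from real to complex coefficients by the contraction principle.)\hfill$\square$
\medskip

The next lemma cuts an admissible sequence into pieces to which Proposition~\ref{transfer} applies. It is a version of the discretization of $K$-functionals used in interpolation theory (see S. Janson \cite{Ja}).

\begin{lemma}\label{cut}
For every integer $N_0\geq1$, there are a partition of the positive integers into consecutive intervals $L_0,L_1,\ldots$, and numbers $A_i\in(0,\infty]$, $B_i\in(0,\infty)$, such that:
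\begin{itemize}
\item[$a)$] every $N_0$-admissible $c$ satisfies $\sum_{n\in L_i}c_n^\ast\leq A_i$ and $\sum_{n\in L_i}c_n^{\ast\,2}\leq B_i^2$;
\item[$b)$] for every integer $N\geq N_0$, there is $j$ such that
\begin{displaymath}
\sum_{i\leq j}A_i\leq4\Lambda(N)\qquad\text{and}\qquad\sum_{i>j}B_i\leq\frac{4\Lambda(N)}{\sqrt N}\cdot
\end{displaymath}
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} For $k\geq0$, let $s_k$ be the minimum of $\Lambda(N)/\sqrt N$ over the integers $N\geq N_0$ such that $\Lambda(N)\leq2^k\Lambda(N_0)$. The sequence $(s_k)$ is non-increasing. Let $k_0=0$, and let $k_i$ be the least $k$ with $s_k\leq s_{k_{i-1}}/2$, as long as there is one. Let $n_i$ realize the minimum $s_{k_i}$. For $i\geq1$ we have $s_{k_i}<s_{k_i-1}$, so $\Lambda(n_i)>2^{k_i-1}\Lambda(N_0)\geq\Lambda(n_{i-1})$, and $n_i>n_{i-1}$.

Set $L_0=[1,n_0]$ and $A_0=B_0=\Lambda(N_0)$. For $i\geq1$, set:
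\begin{displaymath}
L_i=(n_{i-1},n_i],\qquad A_i=2^{k_i}\Lambda(N_0),\qquad B_i=s_{k_{i-1}}.
\end{displaymath}
If $k_i$ does not exist, take $n_i=A_i=\infty$ and stop. Property $a)$ follows from \eqref{adm} at $N=n_i$ and $N=n_{i-1}$.

Given $N\geq N_0$, let $k\geq0$ be least with $\Lambda(N)\leq2^k\Lambda(N_0)$, and let $j$ be largest with $k_j\leq k$. Then $\sum_{i\leq j}A_i\leq2^{k+1}\Lambda(N_0)\leq4\Lambda(N)$, and $\sum_{i>j}B_i\leq2s_{k_j}\leq4s_k\leq4\Lambda(N)/\sqrt N$.\hfill$\square$
\medskip

The admissibility threshold in Lemma~\ref{rademacher} depends on $\zeta$. We shall separate its levels by means of the following weights. Fix $\kappa$ with $2^\kappa>\beta$.

\begin{lemma}\label{weights}
Let $u\geq\e$ be integrable. Set $\tilde u=(M\sqrt u)^2$, $\lambda=\log\tilde u$, and
\begin{displaymath}
\sigma_l=\min\big(\lambda/2^l,\ 2^l/\lambda\big)^\kappa,\qquad l\geq0 .
\end{displaymath}
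Then $\tilde u\geq u$, $\|\tilde u\|_1\lesssim\|u\|_1$, the weights $\sigma_l^4$ are uniformly in ${\mathscr A}_4$, and:
\begin{equation}\label{sum sigma}
\sum_l\sigma_l\lesssim1,\qquad\sum_l\sigma_l\,\Lambda(2^l)\lesssim\Psi^{-1}(\tilde u).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The first two assertions are the usual properties of $M$. Let $J$ be an arc, and let $m_J\geq\e$ be the essential infimum of $\tilde u$ on $J$. On $J$, we have $1\leq\lambda/\log m_J\leq1+\log(\tilde u/m_J)$. Hence, for some constant $s>0$ depending on $J$ and $l$:
\begin{displaymath}
\max(\sigma_l/s,\ s/\sigma_l)\leq\big(1+\log(\tilde u/m_J)\big)^\kappa\qquad\text{on }J .
\end{displaymath}
By the Coifman-Rochberg Theorem \cite{CR}, $\tilde u^{1/4}=(M\sqrt u)^{1/2}$ is in ${\mathscr A}_1$, with an absolute constant; that is, $(\tilde u/m_J)^{1/4}$ has a bounded mean on $J$. So $(\sigma_l/s)^4$ and $(\sigma_l/s)^{-4/3}$ have bounded means on $J$, which is the ${\mathscr A}_4$ condition.

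Finally, \eqref{doubling} gives $\Lambda(2^l)\leq\beta\max(1,2^l/\lambda)^{\log_2\beta}\Lambda(\lambda)$, and $\Lambda(\lambda)=\Psi^{-1}(\tilde u)$. Both series in \eqref{sum sigma} are thus dominated by geometric ones.\hfill$\square$

\subsection{Proof of Theorem \ref{measure 1}}

1) \emph{Necessity.} Let $(c_I)$ be a finite family as in \eqref{R}. Let $u$ be given by Lemma~\ref{rademacher}, and $\tilde u,\lambda,\sigma_l$ by Lemma~\ref{weights}. The sets $E_l=\{2^{l-1}<\lambda\leq2^l\}$, $l\geq0$, form a partition of $\T$, up to a null set. On $E_l$, one has $\sigma_l\geq2^{-\kappa}$, and $(c_I/C_0)_I$ is $2^l$-admissible. We work with finitely many values of $l$; the constants will not depend on their number.

Let $L_i^l$, $A_i^l$, $B_i^l$ be given by Lemma~\ref{cut} for $N_0=2^l$. At each point, rank the numbers $|c_I|$ in non-increasing order, breaking ties by a fixed rule. Let $c_I^{l,i}$ be equal to $|c_I|/C_0$ at the points of $E_l$ where the rank of $I$ belongs to $L_i^l$, and to $0$ elsewhere. Only finitely many $i$ occur. We apply Proposition~\ref{transfer} to $(c_I^{l,i})_I$, with $b_I=v_I$, $A=A_i^l$, $B=B_i^l$ and $\sigma=\sigma_l$. By \eqref{cell}, the resulting functions $f_I^{l,i}$ satisfy:
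\begin{equation}\label{large 1}
\sum_{l,i,I}\|f_I^{l,i}\|_{L^\Psi(\mu)}\gtrsim\sum_l\int_{E_l}\sum_Iv_IK_I|c_I|\,dm .
\end{equation}
It remains to show that $F=\sum_{l,i,I}\theta_I^{l,i}f_I^{l,i}$ has $\|F\|_\Psi\lesssim1$ whenever $|\theta_I^{l,i}|\leq1$.

On $\T$, write $F=\sum_l\sigma_lF_l$, where $F_l=\sigma_l^{-1}\sum_{i,I}\theta_I^{l,i}f_I^{l,i}$. Let $N\geq2^l$ be an integer, and take $j$ as in Lemma~\ref{cut},~$b)$. By $1)$ of Proposition~\ref{transfer}, the part of $F_l$ with $i\leq j$ has modulus $\lesssim\Lambda(N)$. By $2)$, the part with $i>j$ has $\Psi_2$-norm $\lesssim\Lambda(N)/\sqrt N$. Hence, for some $C_1$ depending only on $\Psi$:
\begin{displaymath}
m\big(|F_l|>C_1\Lambda(N)\big)\leq2\,\e^{-2N},\qquad N\geq2^l .
\end{displaymath}
Let $N_l(\zeta)$ be the least integer $N\geq2^l$ such that $|F_l(\zeta)|\leq C_1\Lambda(N)$, and set:
\begin{displaymath}
u_1=\tilde u+\sum_l\e^{N_l}\,\ind_{\{N_l>2^l\}}.
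\end{displaymath}
Then $\|u_1\|_1\lesssim1+\sum_l\sum_{N\geq2^l}\e^{N+1}\e^{-2N}\lesssim1$, and $|F_l|\lesssim\Lambda(2^l)+\Psi^{-1}(u_1)$. By \eqref{sum sigma}, $|F|\lesssim\Psi^{-1}(u_1)$. So $\|F\|_\Psi\lesssim1$, and \eqref{large 1} gives $R(\mu)\lesssim\pi_1(J_\mu)$.
\smallskip

2) \emph{Sufficiency.} Assume that $R(\mu)<\infty$, and set $\|f\|_v=\sup_I\big(v_I\sup_{Q_I}|f|\big)$. By \eqref{repro}, applied with a single arc, $\|f\|_v\lesssim R(\mu)\|f\|_\Psi$.

We first prove that
\begin{equation}\label{sup norm}
\|f\|_{L^\Psi(\mu)}\leq C_\mu\|f\|_v .
\end{equation}
Testing \eqref{R} on indicators of disjoint sets shows that $a_1=\sup_Iv_IK_I$ is integrable. The arcs with $2^j<v_I/|I|\leq2^{j+1}$ are contained in a set $U_j=\{a_1>c\,2^j\}$, so the sum of their $|I|^2$ is at most $2\,m(U_j)^2$. Hence:
\begin{displaymath}
\sum_Iv_I^2\lesssim\sum_j\big(2^jm(U_j)\big)^2\lesssim\|a_1\|_1^2<\infty .
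\end{displaymath}
Since $\Psi\in\Delta^2$, we have $\Psi(x/\beta)\leq\Psi(x)^{1/2}+C$. By \eqref{index} with $q=4$, we also have $\mu(Q_I)=1/\Psi(1/v_I)\lesssim v_I^4$. Thus, if $\|f\|_v\leq1$:
\begin{displaymath}
\int_\D\Psi(|f|/\beta)\,d\mu\leq C+\sum_I\mu(Q_I)^{1/2}\lesssim1+\sum_Iv_I^2 ,
\end{displaymath}
which proves \eqref{sup norm}.

Now let $(f_j)$ be a finite family with $\|\sum_j\theta_jf_j\|_\Psi\leq1$ whenever $|\theta_j|\leq1$. For each $j$, choose an arc $I(j)$ which realizes $\|f_j\|_v$ up to a factor $2$. By subharmonicity, $\sup_{Q_I}|f_j|$ is at most a constant times the area mean of $|f_j|$ on $Q_I^\ast$. So, for each $I$, there are a point $y_I\in Q_I^\ast$ and unimodular numbers $\theta_j$ such that:
\begin{displaymath}
\sum_{I(j)=I}\sup_{Q_I}|f_j|\lesssim\sum_{I(j)=I}|f_j(y_I)|=F_I(y_I),\qquad\text{where }F_I=\sum_{I(j)=I}\theta_jf_j .
\end{displaymath}
For every choice of signs, $\|\sum_I\pm F_I\|_\Psi\leq1$. The family $(F_I)$ may therefore be used in \eqref{R}, and \eqref{repro} gives:
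\begin{displaymath}
\sum_j\|f_j\|_v\lesssim\int_\T\sum_Iv_IK_I|F_I|\,dm\leq R(\mu).
\end{displaymath}
By \eqref{sup norm}, $J_\mu$ is $1$-summing.\hfill$\square$
\medskip

\noindent{\bf Remark.} The proof factors $J_\mu$ through a $1$-summing operator with values in a weighted $L^\infty(\mu)$ space. That space is injective, so $J_\mu$ is an integral operator as soon as it is $1$-summing (\cite{DJT}, Chapter~5).

\subsection{Proof of Corollary \ref{alpha}}

Here $\Lambda(x)\approx x^{1/\alpha}$. We show that the integrability conditions are equivalent to $R(\mu)<\infty$.

Assume that they hold, and let $(c_I)$ and $u$ be as in Lemma~\ref{rademacher}. We have $\sum_Iv_IK_I|c_I|\leq\sum_na_nc_n^\ast$, and we cut this sum at $N=\lceil\log u\rceil$. By \eqref{adm}, the first part is $\lesssim a_1(\log u)^{1/\alpha}$. The second part is $\lesssim S\,(\log u)^{1/\alpha-1/2}$, by the Cauchy-Schwarz inequality. It is also $\lesssim\sum_nn^{1/\alpha-1}a_n$, because $nc_n^\ast\lesssim n^{1/\alpha}$ for $n\geq N$. Finally, for $\theta\geq0$, $X\geq0$ and $u\geq\e$:
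\begin{displaymath}
X(\log u)^\theta\lesssim X\log^\theta(\e+X)+u ,
\end{displaymath}
as one sees by comparing $u$ with $(\e+X)^2$. Integrating, we get $R(\mu)<\infty$.

Conversely, assume that $R(\mu)<\infty$. We test \eqref{R} on three families, built on a finite set of arcs which then increases to all of them.

We know that $u=\e+a_1$ is integrable. At each point, let $c_I=(\log u)^{1/\alpha}$ for one arc which maximizes $v_IK_I$, and $c_I=0$ for the others. This gives the condition on $a_1$.

Let $\alpha\leq2$. Let $c_I$ be proportional to $v_IK_I$, with $\sum_Ic_I^2=1$, and let $X=\sum_I\eps_Ic_I$. Then $\E\,\e^{X^2/4}\leq2$, which shows first that $S\in L^1$. With $u=\e+S$, we have $(\log u)^{1/\alpha-1/2}|X|\leq(\log u+X^2)^{1/\alpha}$, and the right-hand side is bounded in $L^\Psi(\T\times\Omega)$. Testing on $(\log u)^{1/\alpha-1/2}c_I$ gives the condition on $S$.

Let $\alpha>2$. Let $c_I=n^{1/\alpha-1}$ at the points where $v_IK_I$ has rank $n$. The first $N$ terms of $X=\sum_I\eps_Ic_I$ are $\lesssim N^{1/\alpha}$ in total, and the others have $\ell^2$ norm $\lesssim N^{1/\alpha-1/2}$. So $\P(|X|>CN^{1/\alpha})\leq2\e^{-N}$ for every $N$, and $\|X\|_\Psi\lesssim1$. This gives the last condition.\hfill$\square$

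\section{Examples and counterexamples}

For $n\geq0$, set $\beta_n=m\big(2^{-n-1}<1-|\phi^\ast|\leq2^{-n}\big)$. When the image of $\phi$ is thin, these numbers decide everything.

\begin{corollary}\label{polygon}
Let $\Psi\in\Delta^0$ and $r>1$. If $\phi(\D)$ lies in a polygon inscribed in $\T$, then $C_\phi$ is $r$-summing on $H^\Psi$ if and only if
\begin{displaymath}
\sum_{n\geq0}\Big(\frac{\Psi^{-1}(2^n)}{\Psi^{-1}(1/\beta_n)}\Big)^r<\infty .
\end{displaymath}
\end{corollary}

\noindent{\bf Proof.} The function $\phi^\ast$ takes each vertex as a value only on a null set, so $|\phi^\ast|<1$ a.e. In each generation, only a bounded number of cells have positive measure. Hence any family of the corresponding arcs satisfies $\sum|I|\lesssim m(\bigcup I)$, with a constant depending on the polygon. Applying this to the level sets of $w_k$, we get $\|w_k\|_1\approx\sum_{I\in{\mathscr D}_k}v_I^r$. The largest $v_I$ of generation $n$ is $\approx1/\Psi^{-1}(1/\beta_n)$, and \eqref{blocks} gives the result.\hfill$\square$
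\medskip

In the following examples, $\Psi(x)=\exp(x^\alpha)$ for $x$ large.
\medskip

{\bf 1.} {\sl Every threshold $r_0>1$ occurs.} For $0<\theta<1$, let
\begin{displaymath}
L(z)=1+\log\frac2{1-z},\qquad\phi_\theta=1-\exp(-L^\theta/2).
\end{displaymath}
We have ${\rm Re}\,L\geq1$ and $|{\rm Im}\,L|\leq\pi/2$, so $|L^\theta-({\rm Re}\,L)^\theta|\leq\pi/2$. Thus $|1-\phi_\theta|\leq1$ and $|\arg(1-\phi_\theta)|\leq\pi/4$. It follows that $\phi_\theta$ maps $\D$ into a Stolz angle, and that $1-|\phi_\theta(\e^{it})|\approx\exp(-j^\theta/2)$ when $|t|\approx\e^{-j}$. Therefore $\beta_n\leq\exp(-cn^{1/\theta})$ for $n$ large, and $\beta_n\geq\exp(-Cn^{1/\theta})$ on a set of integers with bounded gaps. By Corollary~\ref{polygon}, for $r>1$:
\begin{displaymath}
C_{\phi_\theta}\ \text{is $r$-summing on }H^\Psi\quad\Longleftrightarrow\quad r>\frac{\alpha\theta}{1-\theta}\cdot
\end{displaymath}

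{\bf 2.} {\sl Condition \eqref{naive} is not necessary.} By a theorem of C. Bishop \cite{Bi}, every rotation invariant probability measure $\mu$ on $\D$ with $\int\log(1/|z|)\,d\mu<\infty$ is of the form $\mu_\phi$. For such a symbol, $v_I=v_n$ depends only on the generation $n$ of $I$. By \eqref{Sr}, for $r>1$, $C_\phi$ is $r$-summing if and only if
\begin{equation}\label{radial}
\sum_{k\geq0}2^{kr/\alpha}\max_{2^k\leq n<2^{k+1}}2^nv_n^{\,r}<\infty,
\end{equation}
whereas \eqref{naive} reads $\sum_nn^{r/\alpha}2^nv_n^r<\infty$. The choice $2^nv_n^r=n^{-r/\alpha}(\log n)^{-2}$, for $n$ large, satisfies the first condition and not the second.

For $r=1$, put $b_n=2^nv_n$. At any point of $\T$, the numbers $v_IK_I$ of generation $n$, once rearranged, are $\approx b_nj^{-3}$, $1\leq j\leq2^n$. By Corollary~\ref{alpha}, $C_\phi$ is $1$-summing if and only if $(b_n)\in\ell^2$ when $\alpha\leq2$, and if and only if $(b_n)$ is in the Lorentz space $\ell^{\alpha,1}$ when $\alpha>2$. Both conditions are strictly weaker than \eqref{radial} with $r=1$, so Theorem~\ref{main r} does not extend to $r=1$.
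\medskip

{\bf 3.} {\sl The distribution of $|\phi^\ast|$ does not decide the question.} Let $r>1$, and choose $\theta$ so that $C_{\phi_\theta}$ is $r$-summing. Average $\mu_{\phi_\theta}$ over all rotations, and let $\phi$ be a symbol with this pull-back measure, given by Bishop's Theorem. Then $|\phi^\ast|$ and $|\phi_\theta^\ast|$ have the same distribution, and both operators are compact and order bounded, by \cite{LLQR}, Theorem~3.24. But for $\phi$ we have $v_n\gtrsim n^{-1/(\alpha\theta)}$ for infinitely many $n$, so \eqref{radial} fails for every exponent. Hence $C_\phi$ is $s$-summing for no $s<\infty$.

\end{document}
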